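# Defects in nematic shells without the ball construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canevari and Segatti computed the first two terms of the Γ-expansion of the XY energy of tangent unit fields on a triangulated surface. We give a short proof of both of their theorems. The vortex ball construction is replaced by Plancherel's theorem and the inequality $n^2\ge |n|$ for integers. The core energy is obtained from a single blow-up. The proof needs fewer hypotheses on the meshes.

## 1. Results

### 1.1 Setting

Let $M\subset\mathbb R^3$ be a smooth closed connected surface, with unit normal $N$, Gauss curvature $G$ and nearest-point projection $\Pi$. We write $B_r(x)$ for open geodesic balls and $D_r(z)$ for open Euclidean discs.

Let $\mathcal T_\varepsilon$ be triangulations by flat triangles with vertices on $M$, and let $\widehat M_\varepsilon$ be the union of the triangles. The mesh size $\varepsilon$ ranges over any set of positive numbers accumulating at $0$. With the labels of [CS], we assume throughout:

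* **(H1)** The triangles have diameter comparable to $\varepsilon$ and angles bounded below, uniformly in $\varepsilon$.
* **(H3)** The maps $\Pi:\widehat M_\varepsilon\to M$ are uniformly bi-Lipschitz bijections.

A *discrete field* $v$ assigns a unit vector $v_p\in T_pM$ to each vertex $p$. Let $\hat v$ be its piecewise affine interpolant, and let $w=\hat v\circ\Pi^{-1}:M\to\mathbb R^3$. The energy is
$$XY_\varepsilon(v)=\frac12\int_{\widehat M_\varepsilon}|\nabla\hat v|^2=\frac12\sum_{\text{edges }pq}\kappa_\varepsilon^{pq}|v_p-v_q|^2,$$
where the $\kappa_\varepsilon^{pq}$ are the stiffness coefficients. The *vorticity* $\hat\mu_\varepsilon(v)$ is the measure that puts at the barycentre of each positively oriented triangle $pqr$ the mass $b_{pq}+b_{qr}+b_{rp}$, where
$$b_{pq}=\tfrac12\,(N(p)+N(q))\cdot(v_p\times v_q).$$

Let $X$ be the set of finite sums $\mu=\sum d_k\delta_{x_k}$ with $d_k\in\mathbb Z$ and $\sum d_k=\chi(M)$. We write $|\mu|$ for the total variation. Measures converge in the flat norm $\|\cdot\|_\flat$, which is dual to the bounded Lipschitz functions.

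Let $\mathcal V_K$ be the set of unit tangent fields $v\in H^1_{\rm loc}(M\setminus\{x_1,\dots,x_K\})$ with index $d_k=\pm1$ at $K$ distinct points $x_k$. Put $\mu_v=\sum d_k\delta_{x_k}$ and $M_\delta=M\setminus\bigcup_k B_\delta(x_k)$. The *renormalized energy* is
$$W(v)=\lim_{\delta\to0}\Big(\frac12\int_{M_\delta}|\nabla v|^2-\pi K|\log\delta|\Big)\in(-\infty,\infty].$$
Here $|\nabla v|^2=|Dv|^2+|dN[v]|^2$, and $D$ is the covariant derivative. We write $v_\varepsilon\to v$ if $w_\varepsilon\to v$ strongly in $L^2(M)$ and weakly in $H^1_{\rm loc}(M\setminus\{x_k\})$.

**Core energy.** For $y\in M$ let $\mathcal T_{\varepsilon,y}=(\mathcal T_\varepsilon-y)/\varepsilon$. Regard a mesh as the closed subset of $(\mathbb R^3)^3$ formed by the vertex triples of its triangles. We use Kuratowski convergence of closed sets, which is compact and metrizable.

A *tangent mesh at $x$* is a limit $\mathcal S=\lim\mathcal T_{\varepsilon_n,y_n}$ with $\varepsilon_n\to0$ and $y_n\to x$. It is a triangulation of $T_xM\cong\mathbb C$ (see §2). For a map $u$ from its vertices to $\mathbb S^1$, put
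$$\mathcal E(u,R)=\frac12\int_{D_R(0)}|\nabla\hat u|^2-\pi\log R,\qquad \mathcal E(u)=\lim_{R\to\infty}\mathcal E(u,R).$$
Call $u$ *standard* if $u_p=p/|p|$ at all but finitely many vertices, and define
$$\gamma(x)=\inf\{\mathcal E(u):\ u\text{ standard on some tangent mesh at }x\}.\tag{1}$$
The limits $W(v)$ and $\mathcal E(u)$ exist by §4.

Call $x$ *regular* if every tangent mesh at $x$ is the limit of $\mathcal T_{\varepsilon,y_\varepsilon}$ along the whole family $\varepsilon\to0$, for some $y_\varepsilon\to x$.

### 1.2 The theorems

**Theorem A.**

1. If $XY_\varepsilon(v_\varepsilon)\le C|\log\varepsilon|$, then along a subsequence $\hat\mu_\varepsilon(v_\varepsilon)\to2\pi\mu-G\,dS$ for some $\mu\in X$.
2. If $\hat\mu_\varepsilon(v_\varepsilon)\to2\pi\mu-G\,dS$ with $\mu\in X$, then $\liminf XY_\varepsilon(v_\varepsilon)/|\log\varepsilon|\ge\pi|\mu|$.
3. For each $\mu\in X$ there are $v_\varepsilon$ with $\hat\mu_\varepsilon(v_\varepsilon)\to2\pi\mu-G\,dS$ and $XY_\varepsilon(v_\varepsilon)/|\log\varepsilon|\to\pi|\mu|$.

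**Theorem B.** The function $\gamma$ is finite everywhere, and the following hold for every integer $K\ge0$.

1. If $XY_\varepsilon(v_\varepsilon)\le\pi K|\log\varepsilon|+C$, then along a subsequence $\hat\mu_\varepsilon(v_\varepsilon)\to2\pi\mu-G\,dS$ with $\mu\in X$ and $|\mu|\le K$. If $|\mu|=K$, then all charges of $\mu$ are $\pm1$ and $K\equiv\chi(M)\bmod2$. In that case, along a further subsequence, $v_\varepsilon\to v\in\mathcal V_K$ with $\mu_v=\mu$ and $W(v)<\infty$.
2. If $v_\varepsilon\to v\in\mathcal V_K$, then
$$\liminf_{\varepsilon\to0}\big(XY_\varepsilon(v_\varepsilon)-\pi K|\log\varepsilon|\big)\ge W(v)+\sum_k\gamma(x_k).$$
3. If $v\in\mathcal V_K$ and its defects $x_k$ are regular points, there are $v_\varepsilon\to v$ with $\hat\mu_\varepsilon(v_\varepsilon)\to2\pi\mu_v-G\,dS$ and
$$XY_\varepsilon(v_\varepsilon)-\pi K|\log\varepsilon|\to W(v)+\sum_k\gamma(x_k).$$

In [CS] the meshes also satisfy (H2), which says $\kappa_\varepsilon^{pq}\ge0$. For Theorem B they are assumed to satisfy, at every $x$:

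* **(H4)$_x$** There is a triangulation $\mathcal S$ of $T_xM$ with the following property, for each $\delta$ below the injectivity radius. The mesh in $B_\delta(x)$, read in normal coordinates and dilated by $1/\varepsilon$, is isomorphic to the part of $\mathcal S$ in $D_{\delta/\varepsilon}(0)$, by an isomorphism that moves vertices by $o(1/|\log\varepsilon|)$.

The core energy is defined there by a cell problem. Let $\mathbf g_\delta$ minimize $\int|\nabla \mathbf g|^2$ among unit tangent fields of index $1$ on $B_\delta(x)\setminus B_{\delta/2}(x)$. Let $Q_{\varepsilon,\delta}$ be the union of the triangles that project into $B_\delta(x)$. Let $\gamma_x(\varepsilon,\delta)$ be the least XY energy on $Q_{\varepsilon,\delta}$ of a discrete field equal to $\mathbf g_\delta$ at the boundary vertices.

**Proposition C.** If (H4)$_x$ holds, then $x$ is regular. If $x$ is regular, then (1) is the core energy of [CS]:
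$$\gamma(x)=\lim_{\delta\to0}\liminf_{\varepsilon\to0}\Big(\gamma_x(\varepsilon,\delta)-\pi\log\frac\delta\varepsilon\Big)=\lim_{\delta\to0}\limsup_{\varepsilon\to0}\Big(\gamma_x(\varepsilon,\delta)-\pi\log\frac\delta\varepsilon\Big).$$

These statements therefore contain Theorems A and B of [CS].

Weakening (H4) matters. As printed in the arXiv version of [CS], it cannot hold at all points at once. In contrast, every sequence of meshes has a subsequence along which all points are regular. Both facts are proved in §7, and neither is used elsewhere.

### 1.3 Previous work and what is new

Renormalized and core energies were introduced by Bethuel, Brezis and Hélein [BBH]. For the planar XY model, the leading order is due to Alicandro and Cicalese [AC], and the next order to Alicandro, De Luca, Garroni and Ponsiglione [ADGP]. Alicandro and Ponsiglione [AP] gave a streamlined treatment of the planar Ginzburg–Landau functional. On surfaces, the discrete model is treated in [CS] and the Ginzburg–Landau model by Ignat and Jerrard [IJ].

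All the proofs of these Γ-convergence results that I know rest on the growing and merging of balls due to Jerrard [J] and Sandier [S]. The new steps here are the following.

* **Lower bound.** We average the squared degree over all circles (Lemma 2 and Proposition 3). This one estimate gives compactness, the sharp lower bound up to $O(1)$, and the localization of each defect at scale $\varepsilon$.
* **Vorticity.** One summation by parts (Lemma 1) replaces the six-term comparison of Jacobians in [CS].
* **Core energy.** Formula (1) and one blow-up replace the dichotomy over annuli and the chain of auxiliary cell problems.

Averaging over discs is borrowed from the Fefferman–de la Llave decomposition of the Coulomb kernel [FL] and from Beck's Fourier method in discrepancy theory [B]. I know of no earlier use of it for vortex lower bounds. Counting vorticity scale by scale appears in [DP]. Absorbing a logarithmic loss by the cost of the bad triangles is as in [ADGP, CS].

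No result of these papers is used. Besides textbook analysis, we use three classical facts:

* isothermal coordinates exist;
* any prescribed isolated singularities whose indices sum to $\chi(M)$ are those of a unit tangent field that is smooth elsewhere (the converse of Poincaré–Hopf);
* an $H^1$ map from a disc to $\mathbb S^1$ is $e^{i\vartheta}$ with $\vartheta\in H^1$ [BZ].

## 2. A unit field with point singularities

Constants $c,C$ never depend on $\varepsilon$ or on the radii $r,s,\delta,R$, and $\varepsilon$ is always small.

The edges are chords of $M$. So by (H1) each triangle makes an angle $O(\varepsilon)$ with the nearby tangent planes, and $\Pi$ distorts its metric by a factor $1+O(\varepsilon)$. We identify triangles with their projections and put
$$g=|\nabla w|,\qquad E(\Omega)=\frac12\int_\Omega g^2,\qquad E=E(M),\qquad P=1+\varepsilon\int_M g^3 .$$
On any union of triangles, $E=(1+O(\varepsilon))XY_\varepsilon$. Since $\varepsilon|\log\varepsilon|\to0$, we may replace $XY_\varepsilon$ by $E$ in all statements.

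On a triangle $T$, the function $\varepsilon g$ is comparable to $\operatorname{osc}_T=\max_{p,q\in T}|v_p-v_q|$. In particular $\varepsilon g\le C_0$ for a constant $C_0$, and $P\le C(1+E)$.

The hat functions are $C/\varepsilon$-Lipschitz, by (H1) and (H3). Hence, in a limit of the meshes $\mathcal T_{\varepsilon,y}$, distinct vertices stay distinct and triangles still meet along common faces. So tangent meshes are triangulations of the tangent plane, and they satisfy (H1) with $\varepsilon=1$.

Multiplication by $i$ on $TM$ means $N\times\cdot$. Fix a finite atlas of $L$-bi-Lipschitz isothermal charts, each with a smooth unit tangent field $\tau$ whose derivatives are bounded. For a unit tangent field $U$ let $j(U)=N\cdot(U\times dU)$, so that $|j(U)|=|DU|$. If $U=e^{i\vartheta}\tau$, then $j(U)=d\vartheta+j(\tau)$. Also $dj(\tau)=-G\,dS$.

Suppose $U$ is $H^1_{\rm loc}$ off a finite set, and put $\mu_U=\sum_a\operatorname{ind}(U,a)\delta_a$. Stokes' theorem gives
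$$dj(U)=2\pi\mu_U-G\,dS\tag{2}$$
on test functions that are constant near each singular point. In particular $\mu_U\in X$. If $U\in W^{1,1}$, then (2) holds on all test functions, by approximation. This is the form in which [CS] states the index condition defining $\mathcal V_K$.

**Lemma 1.** For every discrete field there are a finite set $\Sigma$, a unit tangent field $U$ that is locally Lipschitz off $\Sigma$, and functions $f,h\ge0$ such that, with $\nu=\mu_U$,
$$\#\Sigma+|\nu|\le CP,\qquad |DU|\le f+h,\qquad f\le g,\tag{3}$$
$$\frac12\int_M f^2\le E-c(P-1),\qquad \|h\|_{L^{3/2}}\le C(\varepsilon P^2)^{1/3},\tag{4}$$
$$\|U-w\|_{L^2}^2\le C\varepsilon^2(1+E),\qquad\|\hat\mu_\varepsilon(v)-2\pi\nu+G\,dS\|_\flat\le C\varepsilon(1+E).\tag{5}$$

*Proof.* Call $T$ *good* if $\operatorname{osc}_T\le1/2$, and *bad* otherwise. Each bad triangle contributes at least $c$ to $P$. Let $\Sigma$ consist of the projected barycentres $x_T$ of the bad triangles.

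On good triangles let $U=w'/|w'|$, where $w'=w-(w\cdot N)N$. Since $|w\cdot N|\le C\varepsilon$, we have $|Dw'|\le g+C\varepsilon$ and $|w'|\ge1-\operatorname{osc}_T-C\varepsilon$. Hence
$$|DU|\le |Dw'|/|w'|\le g+C\varepsilon(1+g^2).$$

On the remaining edges, join the vertex values by $C/\varepsilon$-Lipschitz unit tangent fields. In a bad triangle, write $U=u\tau$ on the boundary and extend $u$ to be constant on the rays from the barycentre. There $|DU|\le C/\operatorname{dist}(\cdot,x_T)$, and the index is bounded.

Put $f=g-\varepsilon g^2/C_0\in[0,g]$ and $h=(|DU|-f)_+$. Then (3) holds, and $f^2\le fg=g^2-\varepsilon g^3/C_0$. On good triangles $h^{3/2}\le C\varepsilon^{3/2}(1+g^3)$. On each bad triangle $\int_Th^{3/2}\le C\varepsilon^{1/2}$. So $\int_M h^{3/2}\le C\varepsilon^{1/2}P$, and (4) follows.

Let $\omega_T=\varepsilon+\operatorname{osc}_T$, so that $\sum_T\omega_T^2\le C(1+E)$. For any triangle $T$ and any of its edges $pq$, we have $|U-v_p|+|w-v_p|\le C\omega_T$ on $T$, and $\int_{pq}|dU|\le C\omega_T$. This gives the first part of (5), and also
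$$\int_{pq}j(U)=\tfrac12(N(p)+N(q))\cdot\big(v_p\times(v_q-v_p)\big)+O(\omega_T^2)=b_{pq}+O(\omega_T^2).$$

Let $\zeta$ be $1$-Lipschitz, with value $\zeta_T$ at the barycentre of $T$. Each edge occurs in two triangles with opposite orientations, and their values $\zeta_T$ differ by $O(\varepsilon)$. Therefore
$$\int\zeta\,d\hat\mu_\varepsilon=\sum_T\zeta_T\oint_{\partial T}j(U)+O\big(\varepsilon(1+E)\big).$$
Finally $\oint_{\partial T}j(U)=2\pi\nu(T)-\int_TG$, and replacing $\zeta_T$ by $\zeta$ costs $O(\varepsilon(1+|\nu|))$. ∎

By (5), under a logarithmic energy bound, $\hat\mu_\varepsilon(v_\varepsilon)\to2\pi\mu-G\,dS$ is equivalent to $\nu_\varepsilon\to\mu$. We often omit the index $\varepsilon$.

## 3. The lower bound

For a $1$-form $F$ on the plane, let $A_sF(z)=\frac1{2\pi}\oint_{\partial D_s(z)}F$.

**Lemma 2.** For every $F\in L^2(\mathbb R^2)$,
$$\int_0^\infty\!\!\int_{\mathbb R^2}(A_sF)^2\,dz\,\frac{ds}{s^3}\le\frac12\int_{\mathbb R^2}|F|^2 .$$

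*Proof.* In terms of the Bessel function $J_1$,
$$\widehat{A_sF}(\xi)=\frac{s}{2\pi}\,\widehat F(\xi)\cdot\int_{\mathbb S^1}e^{is\xi\cdot\omega}\,\omega^\perp\,d\omega=isJ_1(s|\xi|)\,\widehat F(\xi)\cdot\frac{\xi^\perp}{|\xi|}.$$
The identity $(J_0^2+J_1^2)'(t)=-2J_1(t)^2/t$ gives $\int_0^\infty J_1(t)^2\,dt/t=1/2$. Now apply Plancherel's theorem. ∎

An *$r$-cluster* is a connected component of $\bigcup_{a\in\Sigma}B_r(a)$. Its diameter is at most $CPr$. For an open set $\Omega$, let
$$m_\Omega(r)=\sum_{r\text{-clusters }Y\subset\Omega}|\nu(Y)|,\qquad m=m_M .$$
The function $m$ is nonincreasing. Moving the charge of each $r$-cluster to one of its points gives a measure $\nu^r\in X$ with
$$|\nu^r|=m(r),\qquad\|\nu^r-\nu\|_\flat\le CP^2r.\tag{6}$$

**Proposition 3.** There are $c_1,C>0$, depending only on $M$ and the constants in (H1) and (H3), such that, whenever $\varepsilon P^5\le c_1/P$,
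$$\pi\int_{\varepsilon P^5}^{c_1/P}m_\Omega(r)\,\frac{dr}r\le\frac12\int_\Omega f^2+C.$$

*Proof.* For $c_1$ small, each $(c_1/P)$-cluster $Z$ is compactly contained in one isothermal chart. We work in that chart. On $\Omega\cap Z$ write
$$j(U)-j(\tau)=F+H,\qquad|F|\le f,\quad|H|\le h+C,$$
and extend $F$ and $H$ by zero. By conformal invariance, the Euclidean integral $\int|F|^2$ is at most $\int_{\Omega\cap Z}f^2\,dS$.

Fix $r\le c_1/P$ and put $s=r/(2L)$, so that $D_{2s}(a)\subset B_r(a)$ for $a\in\Sigma\cap Z$. Define the integer-valued function
$$n=\sum_a\nu(\{a\})\,\mathbf 1_{D_s(a)},$$
where $a$ runs over the points of $\Sigma$ in the $r$-clusters $Y\subset\Omega\cap Z$. For each such $Y$ we have $\int_Yn=\pi s^2\nu(Y)$. Hence
$$\pi s^2m_{\Omega\cap Z}(r)\le\int|n|\le\int n^2.\tag{7}$$

If $n(z)\ne0$, then $\overline{D_s(z)}$ lies in one of these clusters. So for almost every such $z$,
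$$n(z)=\nu(D_s(z))=A_sF(z)+A_sH(z).$$
It follows that $n^2\le(A_sF)^2+2|n||A_sH|$ almost everywhere in the plane. By Fubini, Hölder and (4),
$$\int_{D_s(a)}|A_sH|\le s\int_{D_{2s}(a)}|H|\le Cs^2\Big[\Big(\frac{\varepsilon P^2}s\Big)^{1/3}+s\Big].$$
Inserting this in (7), we get
$$\pi m_{\Omega\cap Z}(r)\le\frac1{s^2}\int(A_sF)^2+C\,|\nu|(Z)\Big[\Big(\frac{\varepsilon P^2}s\Big)^{1/3}+s\Big].$$

Integrate against $dr/r=ds/s$ over $\varepsilon P^5\le r\le c_1/P$. By Lemma 2, the first term contributes at most $\frac12\int_{\Omega\cap Z}f^2$. The second contributes at most $C|\nu|(Z)/P$. Sum over the disjoint sets $Z$ and use $|\nu|\le CP$. ∎

**Proof of Theorem A(1) and A(2).** For part 2, pass to a subsequence attaining the lower limit, which we may assume finite. In both parts we then have $P\le C|\log\varepsilon|$. Take $r=|\log\varepsilon|^{-3}$. Since $m$ is nonincreasing, Proposition 3 gives
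$$\pi|\nu^r|\le\frac{E+C}{\log\big(r/(\varepsilon P^5)\big)}=\frac E{|\log\varepsilon|}+o(1).$$
By (6), $\|\nu^r-\nu\|_\flat\to0$. The sets $\{\mu\in X:|\mu|\le C\}$ are compact, and the total variation is lower semicontinuous. Both claims follow. ∎

Call a sequence *tight* if $\nu_\varepsilon\to\mu\in X$ and $E\le\pi|\mu||\log\varepsilon|+C$.

**Proposition 4.** Suppose $E\le C|\log\varepsilon|$ and $\nu_\varepsilon\to\mu=\sum d_k\delta_{x_k}\in X$, and put $K=|\mu|$. Then
$$\liminf_{\varepsilon\to0}\,(E-\pi K|\log\varepsilon|)\ge-C_\mu,\tag{8}$$
where $C_\mu$ does not depend on the sequence.

If the sequence is tight, there are constants $C,R_0$ such that $P\le C$ and $m(R_0\varepsilon)=K$ for small $\varepsilon$. Moreover, for all small $\delta$,
$$\limsup_{\varepsilon\to0}E(M_\delta)\le\pi K|\log\delta|+C.\tag{9}$$

*Proof.* Take $\delta$ so small that the balls $B_\delta(x_k)$ are disjoint, and let $\Omega$ be an open set containing them. Put
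$$\zeta=\sum_k\operatorname{sgn}(d_k)\big(1-2\operatorname{dist}(\cdot,x_k)/\delta\big)_+ .$$

Let $r\le c_2\delta/P^2$, with $c_2$ a small constant. Then every $r$-cluster meeting $\operatorname{supp}\zeta$ lies in $\Omega$, and $|\int\zeta\,d(\nu^r-\nu)|\le1/2$ by (6). Since $\int\zeta\,d\nu_\varepsilon\to K$, for small $\varepsilon$ we get
$$m_\Omega(r)\ge\int\zeta\,d\nu^r>K-1 .$$
Thus $m_\Omega(r)\ge K$ for all these $r$. Proposition 3 gives
$$\frac12\int_\Omega f^2\ge\pi K\log\frac\delta{\varepsilon P^7}+\pi\int_{\varepsilon P^5}^{c_2\delta/P^2}\big(m_\Omega(r)-K\big)\frac{dr}r-C,\tag{10}$$
with a nonnegative integrand.

Take $\Omega=M$, fix $\delta$, and use (4):
$$E-\pi K|\log\varepsilon|+C\ge\big(cP-7\pi K\log P\big)+\pi\int_{\varepsilon P^5}^{c_2\delta/P^2}\big(m(r)-K\big)\frac{dr}r .$$
The first bracket is bounded below and tends to infinity with $P$. This proves (8).

For a tight sequence, it follows that both $P$ and the integral are bounded. As $m$ is nonincreasing and integer-valued, $m(R_0\varepsilon)=K$ for a large constant $R_0$. Finally, (10) with $\Omega=\bigcup B_\delta(x_k)$ gives $E(\Omega)\ge\pi K\log(\delta/\varepsilon)-C$, which implies (9). ∎

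## 4. The energy on an annulus

### 4.1 On the surface

Let $(\rho,\phi_y)$ be geodesic polar coordinates at $y$, with the angle measured from $\tau(y)$. An $H^1$ unit tangent field of index $d$ on $A=B_\delta(y)\setminus B_t(y)$ has the form $v=e^{i(d\,\phi_y+\theta)}\tau$, with $\theta\in H^1(A)$ single-valued. We claim that
$$\frac12\int_A|\nabla v|^2=\pi d^2\log\frac\delta t+\frac12\|\nabla\theta\|_{L^2(A)}^2+O\big(\delta+\delta\|\nabla\theta\|_{L^2(A)}\big),\tag{11}$$
with constants depending only on $M$ and $d$.

To see this, expand $|Dv|^2=|d\,\nabla\phi_y+\nabla\theta+j(\tau)|^2$. In the Euclidean metric, $\nabla\phi_y\cdot\nabla\theta$ has zero integral on each circle. The true metric differs from it by a factor $1+O(\rho^2)$, and $j(\tau)$ and $dN$ are bounded. This gives (11).

By (11), the expression defining $W(v)$ drops by at most $C\delta$ when $\delta$ is replaced by a smaller radius. So its limit exists in $(-\infty,\infty]$. The limit is finite exactly when $\nabla\theta\in L^2$ near each defect, and in that case $v\in W^{1,1}$.

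Call $V\in\mathcal V_K$ a *model field* if it is smooth off its defects and equals $e^{i(d_k\phi_{x_k}+\alpha_k)}\tau$ near each $x_k$, with $\alpha_k$ constant. By the converse of Poincaré–Hopf, every $\mu\in X$ with charges $\pm1$ is $\mu_V$ for some model field $V$.

**Lemma 5.** Every $v\in\mathcal V_K$ is a limit, in $L^2(M)$ and in $H^1_{\rm loc}(M\setminus\{x_k\})$, of model fields $V_n$ with $\mu_{V_n}=\mu_v$ and $\limsup W(V_n)\le W(v)$.

*Proof.* Near $x_k$, replace $\theta$ by $\alpha+\zeta(\theta-\alpha)$. Here $\alpha$ is the mean of $\theta$ on $B_{2\delta}\setminus B_\delta$, and $\zeta$ is $0$ on $B_\delta$ and $1$ off $B_{2\delta}$, with $|\nabla\zeta|\le C/\delta$. If $W(v)<\infty$, Poincaré's inequality and (11) show that $W$ changes by $o(1)$ as $\delta\to0$.

Now fix $\delta$ and smooth as in [SU]. Mollify the field on $M_{\delta/4}$ at scale $\eta$. By Poincaré's inequality, the mean of $|v-v_\eta(x)|^2$ over $B_{C\eta}(x)$ is at most $C\int_{B_{C\eta}(x)}|\nabla v|^2$, which tends to $0$ uniformly in $x$. So $|v_\eta|\to1$ and $v_\eta\cdot N\to0$ uniformly.

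Join $v_\eta$ to the unmollified field by a fixed cutoff inside $B_\delta\setminus B_{\delta/2}$. Then project onto $TM$ and normalize. The resulting model fields are unchanged in the balls $B_{\delta/2}$ and converge in $H^1$ outside them as $\eta\to0$. ∎

### 4.2 On a tangent mesh

Let $\mathcal S$ be a tangent mesh at $x$, and let $\phi=\arg z$. Call $u$ a *vortex* if $u=e^{i(\pm\phi+\theta)}$ at all but finitely many vertices, where $\theta$ is continuous and piecewise affine, and $\nabla\theta\to0$ at infinity.

**Lemma 6.** For every vortex $u$, the limit $\mathcal E(u)\in(-\infty,\infty]$ exists and $\mathcal E(u)\ge\gamma(x)$. The limit is finite if $u$ is standard.

*Proof.* On a distant triangle with a vertex $p$, put $\psi=\pm\phi+\theta$ and $t=|\nabla\theta|+1/|z|$. Taylor's formula gives $\nabla\hat u=iu_p\nabla\psi+O(t^2)$. Both gradients are $O(t)$, so $|\nabla\hat u|^2=|\nabla\psi|^2+O(t^3)$. The cross term again vanishes on circles. Hence, for large $R<R'$ and $A=D_{R'}\setminus D_R$,
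$$\mathcal E(u,R')-\mathcal E(u,R)=\frac12\int_A|\nabla\theta|^2+O\Big(\frac1R+\int_A|\nabla\theta|^3\Big).\tag{12}$$
Since $\nabla\theta\to0$, the limit exists, and it is finite exactly when $\nabla\theta\in L^2$. We may assume that it is finite.

Let $\alpha$ be the mean of $\theta$ on $D_{4R}\setminus D_R$. Let $\zeta$ be $1$ on $D_{2R}$ and $0$ off $D_{3R}$, with $|\nabla\zeta|\le C/R$. Replace $\theta$ by the piecewise affine function $\theta_R$ with nodal values $\alpha+\zeta(\theta-\alpha)$, and call the new vortex $u_R$.

In the transition region, $|\nabla\theta_R|\le C(|\nabla\theta|+|\theta-\alpha|/R)$. So $\nabla\theta_R$ stays bounded, and Poincaré's inequality gives
$$\int_{|z|>R}|\nabla\theta_R|^2\le C\int_{|z|>R}|\nabla\theta|^2\to0 .$$
By (12), $\mathcal E(u_R)=\mathcal E(u,R)+o(1)\to\mathcal E(u)$. Either $e^{-i\alpha}u_R$ or its complex conjugate is standard, so $\mathcal E(u_R)\ge\gamma(x)$. ∎

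## 5. Compactness and the lower bound in Theorem B

**Lemma 7.** Suppose $E\le C|\log\varepsilon|$, and $w_\varepsilon\to v$ in $L^2$ and weakly in $H^1_{\rm loc}$ off a finite set. Then $v$ is a unit tangent field and $\nu_\varepsilon\to\mu_v$.

*Proof.* By (5), $U_\varepsilon\to v$ in $L^2$, and hence in $L^3$. So $v$ is a unit tangent field. By (3) and (4), $\nabla U_\varepsilon$ is locally bounded in $L^{3/2}$ off the finite set. Hence $j(U_\varepsilon)\to j(v)$ there in the sense of distributions.

By (2), every limit point in $X$ of $\nu_\varepsilon$ agrees with $\mu_v$ on the smooth functions that are constant near each point of the finite set. These functions are dense in $C(M)$. Theorem A(1) completes the proof. ∎

**Proof of Theorem B(1).** Theorem A gives $\mu$ with $|\mu|\le K$. If $|\mu|=K$, the sequence is tight. By (9), Rellich's theorem and $|w_\varepsilon|\le1$, a subsequence converges to some $v$ in the required sense, and
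$$\frac12\int_{M_\delta}|\nabla v|^2\le\pi K|\log\delta|+C .$$
Lemma 7 gives $\mu_v=\mu$. By (11), the left side is at least $\pi\sum d_k^2\,|\log\delta|-C$. Thus $\sum d_k^2\le\sum|d_k|$, so all charges are $\pm1$. It follows that $v\in\mathcal V_K$, that $W(v)<\infty$, and that $K\equiv\sum d_k=\chi(M)\bmod 2$. ∎

**Proposition 8.** For a tight sequence, each atom $x$ of $\mu$, and all small $\delta$,
$$\liminf_{\varepsilon\to0}\Big(E(B_\delta(x))-\pi\log\frac\delta\varepsilon\Big)\ge\gamma(x)-C\delta .$$

*Proof.* Pass to a subsequence attaining the lower limit. By Proposition 4 and (6), the measures $\nu^{R_0\varepsilon}$ have total variation $K=|\mu|$ and converge to $\mu$. By Theorem B(1), $\mu$ has $K$ atoms of charge $\pm1$. So exactly one $R_0\varepsilon$-cluster near $x$ is charged, its charge is $d=\mu(\{x\})$, and it contains a point $a=a_\varepsilon\to x$.

The diameters of all the $R_0\varepsilon$-clusters sum to at most $C\varepsilon$. Hence
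$$\nu(B_\rho(a))=d\quad\text{for all }\rho\in(0,\delta)\text{ outside a set of measure at most }C\varepsilon.\tag{13}$$

*The annulus.* For almost every radius as in (13),
$$\int_{\partial B_\rho(a)}(f+h)\ge\Big|\oint_{\partial B_\rho(a)} j(U)\Big|\ge2\pi-C\rho^2 .$$
The circle has length at most $2\pi\rho+C\rho^3$, and $\frac12g^2\ge\frac12f^2\ge f/\rho-1/(2\rho^2)$. Therefore
$$\frac12\int_{\partial B_\rho(a)}g^2\ge\frac\pi\rho-C\rho-\frac1\rho\int_{\partial B_\rho(a)}h .$$
Integrate from $R\varepsilon$ to $\delta-\operatorname{dist}(a,x)$. The exceptional radii cost at most $C/R$. By Hölder's inequality, (4) and $P\le C$,
$$\int_{\rho>R\varepsilon}\frac h\rho\le C\varepsilon^{1/3}(R\varepsilon)^{-1/3}.$$
So
$$E\big(B_\delta(x)\setminus B_{R\varepsilon}(a)\big)\ge\pi\log\frac\delta{R\varepsilon}-C\delta-CR^{-1/3}-o(1).\tag{14}$$

*The core.* Along a further subsequence, $\mathcal T_{\varepsilon,a}$ converges to a tangent mesh $\mathcal S$, and $v_\varepsilon$ converges vertex by vertex to some $u$. Then, for every $R$,
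$$E(B_{R\varepsilon}(a))\to\mathcal E(u,R)+\pi\log R.\tag{15}$$

Also $\int|\nabla\hat u|^3\le\liminf P<\infty$. As $\nabla\hat u$ is constant on triangles of area at least $c$, it tends to $0$ at infinity. So distant triangles are good, and there the rescaled fields $U_\varepsilon$ converge locally uniformly to $\hat u/|\hat u|$. By (13), this map has degree $d$ on large circles. It therefore equals $e^{i(d\,\phi+\theta)}$ near infinity, with $\theta$ single-valued and $\nabla\theta\to0$. Interpolating $\theta$ at the vertices shows that $u$ is a vortex.

Add (14) and (15), let $R\to\infty$, and apply Lemma 6. ∎

**Proof of Theorem B(2).** Pass to a subsequence attaining the lower limit. We may assume $E\le\pi K|\log\varepsilon|+C$. By Lemma 7, the sequence is tight with $\mu=\mu_v$. Weak lower semicontinuity on $M_\delta$ and Proposition 8 give
$$\liminf\,(E-\pi K|\log\varepsilon|)\ge\frac12\int_{M_\delta}|\nabla v|^2-\pi K|\log\delta|+\sum_k\gamma(x_k)-C\delta .$$
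Let $\delta\to0$. ∎

## 6. Recovery sequences

To *sample* a field $V$ means to set $v_p=V(p)$ at each vertex, with any unit tangent value if $p$ is a defect.

**Lemma 9.** Let $V\in\mathcal V_K$ be a model field, and let $v_\varepsilon$ be its samples.

(a) We have $w_\varepsilon\to V$ in $L^2$ and strongly in $H^1_{\rm loc}$ off the defects, and $E\le\pi K|\log\varepsilon|+C$.

(b) Let $x$ be a defect of $V$. Suppose $y_\varepsilon\to x$ and $\mathcal T_{\varepsilon,y_\varepsilon}\to\mathcal S$, and let $u$ be standard on $\mathcal S$. Then $v_\varepsilon$ can be modified in a ball of radius $o(1)$ about $x$ so that, for all $\delta\le\delta_0(V)$,
$$\limsup_{\varepsilon\to0}\Big(E(B_\delta(x))-\pi\log\frac\delta\varepsilon\Big)\le\mathcal E(u)+C\delta ,$$
where $C$ depends only on $M$.

In both cases $\nu_\varepsilon\to\mu_V$, by Lemma 7.

*Proof.* (a) Let $\rho$ be the distance to the defects, with $\rho=1$ if there are none. Then $|\nabla V|\le C/\rho$ and $|\nabla^2V|\le C/\rho^2$. By Taylor's formula, $|\nabla w_\varepsilon-\nabla V|\le C\varepsilon/\rho^2$ where $\rho\ge C\varepsilon$. So for large $R$,
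$$\int_{\rho>R\varepsilon}\big|\,|\nabla w_\varepsilon|^2-|\nabla V|^2\big|\le C\int_{\rho>R\varepsilon}\frac{\varepsilon}{\rho^3}\le\frac CR.\tag{16}$$
Together with (11) and $g\le C_0/\varepsilon$, this proves (a).

(b) Near $x$ we have $V=e^{i(d\,\phi_x+\alpha)}\tau$. We first move the defect to $y=y_\varepsilon$. Let $t=(|x-y|+\varepsilon)^{1/2}$, and let $\zeta$ be a smooth cutoff at scale $t$, equal to $0$ on $B_t(y)$ and to $1$ off $B_{2t}(y)$. Near $x$, replace $V$ by
$$V_\varepsilon=e^{i(d\,\phi_y+\theta)}\tau,\qquad\theta=\alpha+d\,\zeta\,(\phi_x-\phi_y),$$
using the small branch of $\phi_x-\phi_y$.

Then $V_\varepsilon=V$ off $B_{2t}(y)$. With $\rho$ now measured from $y$, the field $V_\varepsilon$ obeys the derivative bounds used in (a). Moreover $|\nabla\theta|\le C|x-y|\rho^{-2}\mathbf 1_{\rho>t}$, so $\|\nabla\theta\|_{L^2}\to0$.

Sample $V_\varepsilon$, with finitely many exceptions. For each vertex $p$ of $\mathcal S$ with $p=0$ or $u_p\ne p/|p|$, use the value $e^{i\alpha}u_p^{\,d}\,\tau$ at the corresponding vertex of $\mathcal T_\varepsilon$. The blow-up at $y$ is then $e^{i\alpha}u^d$. Since $d=\pm1$,
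$$E(B_{R\varepsilon}(y))\to\mathcal E(u,R)+\pi\log R .$$
For large $R$, (16) and (11) give
$$E\big(B_\delta(x)\setminus B_{R\varepsilon}(y)\big)\le\pi\log\frac\delta{R\varepsilon}+C\delta+\frac CR+o(1).$$
Add the two estimates and let $R\to\infty$. ∎

**Proof of Theorem A(3).** If all charges are $\pm1$, use Lemma 9(a) and Theorem A(2). Any $\mu\in X$ is a limit of such measures with the same total variation, so a diagonal argument concludes. ∎

**Finiteness of $\gamma$.** Tangent meshes exist by compactness, so $\gamma(x)<\infty$ by Lemma 6. Now fix a model field $V$ with a defect at $x$, and let $u$ be standard on a tangent mesh at $x$. Along the sequence defining that mesh, Lemma 9 gives fields with
$$\limsup\,(E-\pi K|\log\varepsilon|)\le\mathcal E(u)+C_V .$$
By (8), $\mathcal E(u)\ge-C_{\mu_V}-C_V$. Hence $\gamma(x)>-\infty$. ∎

**Proof of Theorem B(3).** Take $V_n$ from Lemma 5. At each $x_k$, choose a tangent mesh and a standard $u_k$ on it with $\mathcal E(u_k)\le\gamma(x_k)+1/n$. Since $x_k$ is regular, Lemma 9(b) applies along the whole family. Apply it at every defect, and let $\delta\to0$ in the resulting estimate. We obtain fields converging to $V_n$, with $\nu_\varepsilon\to\mu_v$ and
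$$\limsup_{\varepsilon\to0}\,(E-\pi K|\log\varepsilon|)\le W(V_n)+\sum_k\gamma(x_k)+K/n .$$

The convergence is strong in $H^1_{\rm loc}$, hence metrizable. A diagonal argument gives $v_\varepsilon\to v$ with the required convergence of $\hat\mu_\varepsilon$ and the upper bound. Theorem B(2) turns the upper bound into a limit, also when $W(v)=\infty$. ∎

This completes the proofs of Theorems A and B.

## 7. Comparison with the formulation of Canevari and Segatti

### Proof of Proposition C

*(H4)$_x$ implies regularity.* Let $y_\varepsilon=\exp_x(\varepsilon z_\varepsilon)$ with $\varepsilon z_\varepsilon\to0$. The maps
$$z\mapsto\varepsilon^{-1}\big(\exp_x(\varepsilon z_\varepsilon+\varepsilon z)-y_\varepsilon\big)$$
converge to the identity locally uniformly. So by (H4)$_x$, the meshes $\mathcal T_{\varepsilon,y_\varepsilon}$ and $\mathcal S-z_\varepsilon$ have the same limits. Every tangent mesh is thus a limit of translates $\mathcal S-z_n$. It is attained along the whole family by taking $z_\varepsilon=z_{n(\varepsilon)}$, with $n(\varepsilon)\to\infty$ so slowly that $\varepsilon z_\varepsilon\to0$.

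*The boundary datum.* Write $\mathbf g_\delta=e^{i(\phi_x+\theta_\delta)}\tau$. Comparison with $\theta=0$ in (11) gives $\|\nabla\theta_\delta\|_{L^2}^2\le C\delta$. The phase $\theta_\delta$ solves a semilinear Neumann problem with smooth data, periodic in the unknown. So it is smooth up to the boundary.

Let $\alpha_\delta$ be its mean. Rescale the annulus to unit size, apply a Sobolev extension operator preserving smoothness to $\theta_\delta-\alpha_\delta$, and cut off. This extends $\theta_\delta$ smoothly to $M$, with $\theta_\delta=\alpha_\delta$ off $B_{2\delta}\setminus B_{\delta/4}$ and still $\|\nabla\theta_\delta\|_{L^2}^2\le C\delta$.

Fix a model field $V$ equal to $e^{i\phi_x}\tau$ on a small ball $B_{\sigma_0}(x)$. Then $V_\delta=e^{i\theta_\delta}V$ is a model field extending $\mathbf g_\delta$. By (11),
$$\frac12\int_{B_\sigma(x)\setminus B_t(x)}|\nabla V_\delta|^2\le\pi\log\frac\sigma t+C\sigma\qquad(0<t\le\delta\le\sigma\le\sigma_0).\tag{17}$$
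Put $\Gamma(\varepsilon,\delta)=\gamma_x(\varepsilon,\delta)-\pi\log(\delta/\varepsilon)$.

*Upper bound.* Since $x$ is regular, Lemma 9(b) applies to $V_\delta$ along the whole family, with any standard $u$ on any tangent mesh at $x$. The resulting fields are admissible in the cell problem for small $\varepsilon$. Use Lemma 9(b) in a small ball $B_t(x)$, and Lemma 9(a) and (17) in $B_\delta(x)\setminus B_t(x)$. Taking the infimum over $u$ gives
$$\limsup_{\varepsilon\to0}\Gamma(\varepsilon,\delta)\le\gamma(x)+C\delta .$$

*Lower bound.* Suppose that $\liminf_\varepsilon\Gamma(\varepsilon,\delta_n)<\gamma(x)-\eta$ for some $\eta>0$ and some $\delta_n\to0$. We may assume $e^{i\alpha_{\delta_n}}\to e^{i\alpha}$. Let $v_n$ be a minimizer of the cell problem on $Q_{\varepsilon_n,\delta_n}$, extended by sampling $V_{\delta_n}$. By Lemma 9(a) and (17), we can choose $\varepsilon_n\to0$ so that
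$$E(B_\sigma(x))\le\pi\log\frac\sigma{\varepsilon_n}+\gamma(x)-\eta+C\sigma\qquad(\delta_n\le\sigma\le\sigma_0).$$

Outside $B_{2\delta_n}(x)$, the field $v_n$ samples $e^{i\alpha_{\delta_n}}V$. So $v_n\to e^{i\alpha}V$, and the sequence is tight by (16) and Lemma 7. Proposition 8 now gives $\eta\le C\sigma$ for all small $\sigma$, a contradiction. ∎

### Two remarks on the hypotheses

**(H4)$_x$ cannot hold for all $x$.** Take any sequence $\varepsilon_n\to0$. Let $s_n(x)$ be the distance from $x$ to the nearest vertex of $\mathcal T_{\varepsilon_n}$, divided by $\varepsilon_n$. Condition (H4)$_x$ forces $s_n(x)$ to converge.

On any nonempty open set, for large $n$, the continuous function $s_n$ takes both the value $0$ and values at least $c$. Hence the sets $\{s_n<c/3\text{ infinitely often}\}$ and $\{s_n>2c/3\text{ infinitely often}\}$ are dense $G_\delta$ sets. By Baire's theorem they meet, and (H4)$_x$ fails at any common point.

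**Regularity holds everywhere along a subsequence.** The sets $\{(y,\mathcal T_{\varepsilon,y}):y\in M\}$ lie in a fixed compact metric space. So any sequence $\varepsilon_n\to0$ has a subsequence along which they converge in Hausdorff distance. For this subsequence, every point of $M$ is regular. Thus, under (H1) and (H3) alone, the full expansion of Theorem B always holds along a subsequence, with $\gamma$ defined by that subsequence.
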